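\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{question}[subsection]{Question}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rD}{\mathrm{D}}
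\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Log Morita theory and the reconstruction of log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} We attach a dualizable category of modules to each toric associative log ring. Under a flatness hypothesis, log bimodules embed fully faithfully in its endofunctors, so that log Hochschild cohomology is its center. For a projective normal crossings pair, the same construction gives Vaintrob's category of almost parabolic sheaves, and we study how much of the pair it remembers. As an abstract linear category, it determines the derived category of the open part, the log canonical ring, and log Hochschild homology. If the open part is affine or of log general type, it determines the pair up to crepant birational equivalence. If the log canonical bundle is ample or anti-ample, it determines the pair up to log modification. These are logarithmic forms of the reconstruction theorems of Kawamata and Bondal--Orlov.
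\end{abstract}

\section{Introduction}

Hochschild theory owes much of its strength to being a theory of categories: Bimodules are functors, Hochschild cohomology is the center, and an equivalence has to respect both. For projective varieties, this point of view leads to the theorems of Bondal--Orlov \cite{BO01} and Kawamata \cite{Kaw02}, which recover a variety, or its crepant birational class, from its derived category.

Log geometry has acquired many pieces of this picture. There are log Hochschild homology and cohomology groups \cite{Rog09, HHL26}, log Fourier--Mukai kernels \cite{GHH26}, and, by the work of van der Horst and Lundemo \cite{HL26}, log bimodules over associative log rings. None of these comes with a category on which to act. Gyenge, Hablicsek, and Herr describe the construction of a satisfactory one as a central open problem, and they design their theory so as to do without it \cite{GHH26}. The same gap motivates \cite{HL26}, where the emphasis is on realizing log ${\rm THH}$. We take up its cohomological and geometric side:

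\begin{question}\label{q:main} Is there a category of log modules whose endofunctors contain the log bimodules and whose center is log Hochschild cohomology? If so, what does an abstract equivalence between two such categories say about the underlying geometry?
\end{question}

We answer the first part for toric log structures, commutative or not. Our main result, Theorem \ref{thm:main}, addresses the second. The category in question is an adaptation of one introduced by Vaintrob \cite{Vai17}:

\begin{definition}\label{def:intro} Let $P$ be a sharp, fine, and saturated commutative monoid, and let $h \in P$ be an interior element. Write $\cR$ for the derived category of $P^{\rm gp}$-graded $k[P]$-modules. Write $\cT$ for the category of $P^{\rm gp}_\QQ$-graded complexes $F$ of $k[P_\QQ]$-modules satisfying $F_w \simeq \colim_{\epsilon \to 0^+} F_{w - \epsilon h}$ for all $w$. For an $\cR$-linear category $\cC$, we set \[\cC^{\log} := \cT \otimes_{\cR} \cC.\]
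\end{definition}

\subsection{Log bimodules as endofunctors} A pre-log ring $(A, M)$ in the sense of \cite{HL26} involves an associative ring $A$ and a map $\varphi \colon M \to G$ from a monoid to a group acting on $A$. We call it \emph{toric} if $\varphi$ is injective and becomes an inclusion $P \subset P^{\rm gp}$ as above after dividing out the units of $M$. Examples include the classical fine and saturated pre-log rings, quantum planes, and the log differential operators on the affine line. For such $(A, M)$, the Peiffer identities make the derived category $\rD(A)$ linear over $\cR$, and we put $\cD(A, M) := \rD(A)^{\log}$. Let $(A, M)^e$ denote the log enveloping algebra of \cite{HL26}.

\begin{theorem}\label{thm:morita} Let $(A, M)$ be a toric pre-log $k$-algebra which is log flat (Definition \ref{def:logflat}). There is a fully faithful functor \[\rD((A, M)^e) \to \End(\cD(A, M))\] which carries $A$ to the identity and whose image is closed under composition. In particular, ${\rm HH}^*((A, M); J) \cong \Ext^*(\id, J)$ for every log bimodule $J$, and the log Hochschild cochains of $(A, M)$ form the center of $\cD(A, M)$.
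\end{theorem}

The endofunctors in the target are only required to be $k$-linear, so the statement concerns $\cD(A, M)$ as a bare category. One consequence is that log Hochschild cochains carry an $\mathbb{E}_2$-structure.

\subsection{The log derived category of a pair} Suppose now that $k$ is an algebraically closed field of characteristic zero. By a \emph{pair} $(X, D)$, we mean a smooth connected projective variety with a simple normal crossings divisor. We write $\omega_X^{\log} := \omega_X(D)$. The $n$ components of $D$ make $\rD(X)$ linear over $\cR$ for $P = \NN^n$, and we put $\cD(X, D) := \rD(X)^{\log}$. This is Vaintrob's category. It is unchanged by log modifications, such as blow-ups of boundary strata (\cite[Theorem 2]{Vai17}; we give a proof in Proposition \ref{prop:modification}). It also supports a theory of kernels and a Serre functor:

\begin{theorem}\label{thm:kernels} Let $(X, D)$ and $(Y, E)$ be pairs.
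\begin{enumerate}
\item There is an equivalence \[\Fun(\cD(X, D), \cD(Y, E)) \sim\!\!\!\!\to \cD(X \times Y, D \times Y + X \times E).\] For every log modification $Z$ of $X \times Y$, this category contains $\rD(Z)$ as a full subcategory.
\item The Serre functor of $\cD(X, D)$ is $\omega_X^{\log}[\dim X] \otimes -$.
\item For every line bundle $L$ on $X$, there is an isomorphism \[\Ext^i(\id, L \otimes -) \cong \bigoplus_{a + b = i} H^b(X, \wedge^a T_X(-\log D) \otimes L).\]
\end{enumerate}
\end{theorem}

\subsection{Reconstruction} Let us call $(X, D)$ and $(Y, E)$ \emph{log K-equivalent} if there is a pair $(W, B)$ with birational morphisms $p \colon W \to X$ and $q \colon W \to Y$ such that \[p^{-1}(D) = B = q^{-1}(E) \text{ as sets,} \quad \text{and} \quad p^*\omega_X^{\log} \cong q^*\omega_Y^{\log}.\] Such pairs are crepant birational (Lemma \ref{lem:crepant}).

\begin{theorem}\label{thm:main} Let $(X, D)$ and $(Y, E)$ be pairs with open parts $U := X \setminus D$ and $V := Y \setminus E$. Suppose that there is a $k$-linear equivalence $\cD(X, D) \simeq \cD(Y, E)$.
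\begin{enumerate}
\item We have $\dim X = \dim Y$, and the equivalence induces $\rD(U) \simeq \rD(V)$.
\item The graded rings $\bigoplus_{m \in \ZZ} H^0((\omega^{\log})^{\otimes m})$ of the two pairs are isomorphic, and so are the groups $\bigoplus_{a - b = i} H^b(\Omega^a(\log))$ for every $i$. In particular, $U$ and $V$ have the same log Kodaira dimension.
\item If $U$ is affine, or if $aK_X + bD$ is big for some $a, b \in \ZZ$, then $(X, D)$ and $(Y, E)$ are log K-equivalent.
\end{enumerate}
\end{theorem}

No compatibility with tensor products, $t$-structures, or the action of $\cT$ is assumed. Part (3) applies to every $U$ of log general type. It also applies to affine log Calabi--Yau varieties, whose log canonical bundle is trivial.

\begin{corollary}\label{cor:main} Let $(X, D)$ and $(Y, E)$ be pairs.
\begin{enumerate}
\item Suppose that $\omega_X^{\log}$ or its inverse is ample. Then $\cD(X, D) \simeq \cD(Y, E)$ if and only if $(Y, E)$ is a log modification of $(X, D)$.
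\item Suppose that $U$ is affine and $\cD(X, D) \simeq \cD(Y, E)$. Then $U \cong V$, by an isomorphism under which the two compactifications are crepant.
\item Suppose that $X$ is a surface satisfying the hypothesis of Theorem \ref{thm:main}(3). Then $\cD(X, D) \simeq \cD(Y, E)$ if and only if the two pairs become isomorphic after repeatedly blowing up nodes of their boundaries.
\end{enumerate}
\end{corollary}

The classical proofs rest on point objects and coherent kernels. Neither is available along the boundary, since every compact object of $\cD(X, D)$ is supported in $U$. We use compact \emph{morphisms} instead. They show first that an equivalence preserves the boundary. They then allow us to measure orders of poles along a test curve, and this recovers the log canonical divisor.

\subsection{Relation to earlier work} Vaintrob's category is built from the parabolic sheaves of \cite{TV18}. He announces in \cite{Vai17}, as future work, that its Hochschild cohomology should consist of log polyvector fields; this is the case $L = \cO$ of Theorem \ref{thm:kernels}(3). For $P = \NN$, the category $\cT$ is a version of Tamarkin's category. Proposition \ref{prop:idempotent} is then closely related to Scholze's computation of the tensor square of that category \cite{Sch25}, and Hochschild cohomology in the Tamarkin setting is studied in \cite{KZ23}. A different, abelian approach to log coherent sheaves is developed in \cite{DHKMS26}.

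For $D = E = 0$, Corollary \ref{cor:main}(1) is due to Bondal--Orlov \cite{BO01} and Theorem \ref{thm:main}(3) to Kawamata \cite{Kaw02}. Reading off the canonical ring from the Serre functor is an idea of Orlov \cite{Orl03}. Versions for orbifolds and for non-proper varieties appear in \cite{Kaw04} and \cite{Fav12}. We do not know of an earlier reconstruction theorem for a log derived category.

We make no claim about \cite[Conjecture 1.6]{Lun26} on log ${\rm THH}$, towards which \cite{Lun26} and \cite{HL26} report work of Scholze and others that we have not seen. The category $\cD(X, D)$ does not solve that conjecture (Remark \ref{rem:trace}). We also leave the converse of Theorem \ref{thm:main}(3) open in dimension at least three.

\subsection{Outline} Section \ref{sec:modules} studies the construction $\cC \mapsto \cC^{\log}$, and Section \ref{sec:bimodules} applies it to associative log rings, proving Theorem \ref{thm:morita}. We turn to pairs and Theorem \ref{thm:kernels} in Section \ref{sec:pairs}. In Section \ref{sec:boundary} we show that equivalences preserve the boundary. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:reconstruction}.

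\subsection{Conventions} Linear categories are presentable stable $k$-linear $\infty$-categories. The notation $\Fun$ and $\End$ refers to $k$-linear colimit-preserving functors between them. We write $\rD(-)$ for the unbounded derived category of modules or of quasi-coherent sheaves, and functors between such categories are derived. The base $k$ is any commutative ring in Sections \ref{sec:modules} and \ref{sec:bimodules}. From Section \ref{sec:pairs} on, it is an algebraically closed field of characteristic zero.

\section{Logarithmic modules}\label{sec:modules} We show here that passing from $\cC$ to $\cC^{\log}$ loses no $\cR$-linear functors, even if the $\cR$-action is afterwards forgotten. The reason is that multiplication on $\cT$ is a localization.

\subsection{The categories $\cR$ and $\cT$} Let $P$ and $h$ be as in Definition \ref{def:intro}, and put $\Gamma := P^{\rm gp}$. For $a, b \in \Gamma_\QQ$, we write $a \le b$ if $b - a$ lies in the cone $P_\QQ$, and $a \ll b$ if it lies in the interior of this cone. We have \[\cR = \Fun_{\rm all}(\Gamma, \rD(k)), \quad \text{and we set} \quad \cR^\infty := \Fun_{\rm all}(\Gamma_\QQ, \rD(k)),\] where $\Fun_{\rm all}$ denotes diagrams indexed by a poset. Both are symmetric monoidal under Day convolution. They are generated by the compact invertible objects $\cO(a)$, where $\cO(a)_w = k$ if $w + a \ge 0$ and $\cO(a)_w = 0$ otherwise. We write $F(a) := \cO(a) \otimes F$.

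Left Kan extension $\cR \to \cR^\infty$ is symmetric monoidal. Its right adjoint $\rho_*$ is restriction, which is $\cR$-linear and preserves colimits. Thus, for any $\cR$-linear category $\cC$, we obtain a functor \[\cC \to \cC^\infty := \cR^\infty \otimes_\cR \cC\] whose right adjoint $\rho_*$ satisfies $\rho_*(G \otimes F) \simeq \rho_*(G) \otimes F$ for $G \in \cR^\infty$ and $F \in \cC$.

Let $I := \colim_{\epsilon \to 0^+} \cO(-\epsilon h)$, so that $I_w = k$ for $w \gg 0$ and $I_w = 0$ otherwise. The map $I \to \cO$ induces $I \otimes I \simeq I$, and $\cT$ consists of those $F \in \cR^\infty$ with $I \otimes F \simeq F$. It is symmetric monoidal with unit $I$. Likewise, \[\cC^{\log} = \{F \in \cC^\infty \mid I \otimes F \xrightarrow{\simeq} F\}.\] This subcategory is closed under colimits, and $I \otimes -$ is right adjoint to its inclusion. If $\cC$ is compactly generated, then so is $\cC^\infty$, and its retract $\cC^{\log}$ is dualizable in the sense of \cite{Efi24}.

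\begin{lemma}\label{lem:iota} The functor $\iota \colon \cC \to \cC^{\log}$, $F \mapsto I \otimes F$, is fully faithful.
\end{lemma}

\begin{proof} For $F, F' \in \cC$, we have \[\Hom(\iota F, \iota F') \simeq \Hom_{\cC^\infty}(I \otimes F, F') \simeq \lim_\epsilon \Hom_\cC(F, \rho_*\cO(\epsilon h) \otimes F').\] The cone $P_\QQ$ is cut out by finitely many integral linear forms $\ell$. Once $\epsilon\ell(h) < 1$ for all of them, an element $w \in \Gamma$ satisfies $w + \epsilon h \ge 0$ if and only if $w \ge 0$. Hence $\rho_*\cO(\epsilon h) = \cO$ for small $\epsilon$.
\end{proof}

\noindent The following observation will be used twice:

\begin{lemma}\label{lem:convex} Let $S \subset \Gamma_\QQ$ be non-empty and convex. Suppose that for each $x \in S$, we have $x + \delta h \in S$ for all small $\delta > 0$. Then the nerve of the poset $S$ is weakly contractible.
\end{lemma}

\begin{proof} It suffices to show that the inclusion of any finite subset $K \subset S$ is null-homotopic. Choose $x_0 \in S$, and choose $\delta > 0$ such that $x + \delta h \in S$ for all $x \in K \cup \{x_0\}$. For $0 \le i \le N$, put \[f_i(x) := x + \tfrac{i}{N}(x_0 - x), \quad g_i(x) := f_i(x) + \delta h.\] These are monotone maps $K \to S$, by convexity. Since $h$ is interior, we may take $N$ so large that $(x_0 - x)/N \le \delta h$ for all $x \in K$. Then $f_i \le g_i \ge f_{i + 1}$, so the inclusion $f_0$ is homotopic to the constant map $f_N$.
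\end{proof}

\subsection{The multiplication functor}\label{subsec:mult} The tensor product $\mu^* \colon \cR^\infty \otimes \cR^\infty \to \cR^\infty$ is left Kan extension along addition. Its right adjoint is given by $(\mu_*F)_{a, b} = F_{a + b}$. This functor is conservative, preserves colimits, and satisfies the projection formula. By \cite[Proposition 5.29]{MNN17}, these properties give \[\cR^\infty \simeq \Mod_{\mu_*\cO}(\cR^\infty \otimes \cR^\infty),\] and the same holds for $\cR$. As $\mu^*(I \boxtimes I) \simeq I$, it follows that $\cT \simeq \Mod_{\mu_*I}(\cT \otimes \cT)$.

\begin{proposition}\label{prop:idempotent} The commutative algebra $\mu_*I$ in $\cT \otimes \cT$ is idempotent.
\end{proposition}

\begin{proof} By the projection formula, its multiplication is obtained by applying $\mu_*$ to the map $I \otimes \mu^*\mu_*\cO \to I$ induced by the counit. In degree $c$, the source of this map is \[\colim_{\epsilon \to 0^+} \ \colim_{a + b \le c - \epsilon h} \cO_{a + b} \simeq \colim_{a + b \ll c} \cO_{a + b}.\] The last diagram is $k$ on the upward closed subset $S := \{(a, b) \mid 0 \le a + b \ll c\}$ and zero elsewhere. It is therefore left Kan extended from $S$, and its colimit is the complex of chains on the nerve of $S$. The set $S$ is empty unless $c \gg 0$. If $c \gg 0$, then Lemma \ref{lem:convex} for the monoid $P \oplus P$ shows that $S$ is weakly contractible. In both cases, the map to $I_c$ is an equivalence.
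\end{proof}

\begin{theorem}\label{thm:general} For $\cR$-linear categories $\cC$ and $\cC'$, the functor \[\Fun_\cR(\cC, \cC') \to \Fun(\cC^{\log}, \cC'^{\log}), \quad T \mapsto \cT \otimes_\cR T\] is fully faithful. It preserves identities and composition.
\end{theorem}

\begin{proof} The last assertion is clear. The functor factors through \[\Fun_\cT(\cC^{\log}, \cC'^{\log}) \simeq \Fun_\cR(\cC, \cC'^{\log}).\] The first step is composition with $\iota$, which is fully faithful by Lemma \ref{lem:iota}. For the second step, regard $\mathcal{F} := \Fun(\cC^{\log}, \cC'^{\log})$ as a $\cT \otimes \cT$-module. Then \begin{equation}\label{eq:linear}\Fun_\cT(\cC^{\log}, \cC'^{\log}) \simeq \Fun_{\cT \otimes \cT}(\cT, \mathcal{F}) \simeq \Mod_{\mu_*I}(\mathcal{F}),\end{equation} where the last equivalence is \cite[Theorem 4.8.4.1]{Lur17}. Modules over an idempotent algebra form a full subcategory, so Proposition \ref{prop:idempotent} finishes the proof.
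\end{proof}

\section{Log bimodules as endofunctors}\label{sec:bimodules} To deduce Theorem \ref{thm:morita}, we have to make $\rD(A)$ linear over $\cR$ and to identify its $\cR$-linear endofunctors with log bimodules.

\subsection{Toric pre-log rings} We recall the notions of \cite[Definitions 1.2 and 4.2]{HL26}. A pre-log $k$-algebra consists of a $k$-algebra $A$, a monoid $M$, a group $G$ acting on both, and equivariant monoid maps $\varphi \colon M \to G$ and $\alpha \colon M \to (A, \cdot)$. Here $G$ acts on itself by conjugation, and one requires \[mm' = (\varphi(m).m')m, \quad \alpha(m)a = (\varphi(m).a)\alpha(m).\] A log bimodule is an $A$-bimodule $J$ with an action of $G$ such that \begin{equation}\label{eq:logbimod}g(ajb) = (g.a)(gj)(g.b), \quad \alpha(m)j = (\varphi(m)j)\alpha(m).\end{equation} By \cite[Lemma 4.6]{HL26}, log bimodules are the left modules over a ring $(A, M)^e$, and one defines ${\rm HH}^*((A, M); J) := \Ext^*_{(A, M)^e}(A, J)$. That paper works over $\ZZ$. Over $k$, we ask that $G$ acts $k$-linearly and that the two actions of $k$ on $J$ agree, and we let $(A, M)^e$ denote the corresponding quotient ring.

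The subgroup $\varphi(M^\times) \subset G$ is normal. We call $(A, M)$ \emph{toric} if $\varphi$ is injective, the group $\Gamma := G/\varphi(M^\times)$ is abelian, and the image $P$ of $M$ is a fine and saturated submonoid generating $\Gamma$. The monoid $P$ is then sharp.

\begin{construction}\label{constr:action} Let $(A, M)$ be toric. For $g \in G$, let $L_g$ be the free left $A$-module on a symbol $[g]$, made into a bimodule by $[g]a := (g.a)[g]$. Then $L_g \otimes_A L_{g'} = L_{gg'}$. By the Peiffer identity for $\alpha$, each $m \in M$ defines a bimodule map \[s_m \colon L_{\varphi(m)} \to A, \quad a[\varphi(m)] \mapsto a\alpha(m).\] Equivariance of $\alpha$ gives $L_g \otimes s_m = s_{g.m} \otimes L_g$.

Let $\mathcal{G}$ be the monoidal category with objects $g \in G$ and a morphism $\varphi(m)g \to g$ for each $m \in M$. The maps $s_m \otimes L_g$ make $g \mapsto L_g$ a monoidal functor from $\mathcal{G}$ to invertible bimodules. As $\varphi$ is injective, the map $g \mapsto -\bar{g}$ is a monoidal equivalence from $\mathcal{G}$ to the poset $\Gamma$. We thus obtain an action of $\cR$ on $\rD(A)$ in which $\cO(-\bar{g})$ acts by $L_g$. We define $\cD(A, M) := \rD(A)^{\log}$.
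\end{construction}

\begin{definition}\label{def:logflat} The $k$-modules $\cO(a) \otimes A$ for $a \in \Gamma$ assemble to a graded $k[P]$-module $\mathbf{L}$. We call $(A, M)$ \emph{log flat} if $\mathbf{L}$ is flat over $k[P]$.
\end{definition}

\begin{example} A commutative ring $A$ with a flat map $k[P] \to A$ gives a log flat toric pre-log ring. The algebra $k\langle t, \partial \rangle/(\partial t - t\partial - t)$, with the pre-log structure generated by $t$ as in \cite{HL26}, is another example. So is the quantum plane $k\langle x, y \rangle/(yx - qxy)$ for $q \in k^\times$, with $M$ the monoid of elements $cx^iy^j$ for $c \in k^\times$, and with $G$ its group of fractions. In the last two cases, a monomial basis shows that $\mathbf{L}$ is free.
\end{example}

\begin{proposition}\label{prop:bimod} If $(A, M)$ is toric and log flat, then there is an equivalence $\Fun_\cR(\rD(A), \rD(A)) \simeq \rD((A, M)^e)$ which carries the identity to $A$.
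\end{proposition}

\begin{proof} Log flatness implies that $A$ is flat over $k$, so $\End(\rD(A)) \simeq \rD(A \otimes A^{\rm op})$. As in \eqref{eq:linear}, we have \[\Fun_\cR(\rD(A), \rD(A)) \simeq \Mod_{\mu_*\cO}(\rD(A \otimes A^{\rm op})).\] The free module on $A \otimes A^{\rm op}$ is a compact generator of this category. Hence the category is $\rD(\Lambda)$ for a $k$-algebra $\Lambda$, compatibly with the forgetful functors to $\rD(k)$. The underlying complex of $\Lambda$ is the degree zero part of \[\mu_*\cO \otimes_{k[P \oplus P]} (\mathbf{L} \otimes_k \mathbf{L}),\] which is discrete by log flatness.

It remains to identify the discrete $\Lambda$-modules. Such a module is a discrete bimodule $J$ together with an $\cR$-linear structure on $J \otimes_A -$. Since $\cR$ is freely generated by the monoidal category $\mathcal{G}$, this is the structure of a functor of $\mathcal{G}$-modules. All bimodules $L_g \otimes_A J \otimes_A L_{g'}$ are discrete, so no higher coherences arise. The structure therefore amounts to bimodule isomorphisms \[\beta_g \colon L_g \otimes_A J \to J \otimes_A L_g\] that are multiplicative and natural in $g \in \mathcal{G}$. Write $\beta_g([g] \otimes j) = gj \otimes [g]$. Multiplicativity says that this is a $G$-action. That $\beta_g$ is a bimodule map is the first condition of \eqref{eq:logbimod}, and naturality with respect to $s_m$ is the second.

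Discrete $\Lambda$-modules are thus log bimodules, compatibly with the underlying $k$-modules. It follows that $\Lambda \cong (A, M)^e$. The identity functor corresponds to $A$ with its given $G$-action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morita}] Combine Proposition \ref{prop:bimod} with Theorem \ref{thm:general}.
\end{proof}

\section{The log derived category of a pair}\label{sec:pairs} We now describe $\cD(X, D)$ in terms of root stacks, and we compute its Serre functor.

\subsection{Root stacks}\label{subsec:roots} We use the following from \cite[Theorem 1.2]{BFN10}: For maps $X_1 \to Z \leftarrow X_2$ of perfect stacks, there are equivalences \begin{equation}\label{eq:bfn}\rD(X_1) \otimes_{\rD(Z)} \rD(X_2) \simeq \rD(X_1 \times_Z X_2) \simeq \Fun_{\rD(Z)}(\rD(X_1), \rD(X_2)).\end{equation} All stacks below are quotients of quasi-projective schemes by tori, and hence perfect.

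The components of $D$ define a smooth map $X \to \mathcal{A} := [\mathbb{A}^n/\mathbb{G}_m^n]$, and $\rD(\mathcal{A}) = \cR$ for $P = \NN^n$. We identify $\Gamma_\QQ$ with the group of $\QQ$-divisors supported on $D$, and we take $h = D$. Let $X_r$ be the stack of $r$-th roots of the components of $D$. By \eqref{eq:bfn}, \[\cQ(X) := \rD(X)^\infty \simeq \colim_r \rD(X_r).\] The transition functors are fully faithful, so the compact objects of $\cQ(X)$ are the perfect complexes on the various $X_r$. They are dualizable, and $\rho_*$ carries them to perfect complexes on $X$.

We abbreviate $\cD(X, D)$ to $\cD(X) \subset \cQ(X)$. Restriction to $U$ defines a functor $j^* \colon \cD(X) \to \rD(U)$, and $j^*F \simeq (\rho_*F)|_U$. Its right adjoint is fully faithful, and we use it to regard $\rD(U)$ as a full subcategory of $\cD(X)$.

\subsection{Log modifications} A \emph{log modification} is a birational morphism of pairs $\pi \colon (Y, E) \to (X, D)$ such that $\pi^{-1}(D) = E$ and $\pi^*\Omega^1_X(\log D) \to \Omega^1_Y(\log E)$ is an isomorphism. Locally on $X$, such a map is pulled back from a proper birational toric morphism $Z \to \mathbb{A}^l$ along local equations of the components of $D$ \cite[Section 2]{AW18}.

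\begin{proposition}[Vaintrob]\label{prop:modification} A log modification induces an equivalence $\pi^* \colon \cD(X) \to \cD(Y)$.
\end{proposition}

\begin{proof} The map $\pi$ lifts to proper birational maps $Y_r \to X_r$ of smooth Deligne--Mumford stacks. These satisfy $\pi_*\cO \simeq \cO$, since quotient singularities are rational. Hence $\pi^* \colon \cQ(X) \to \cQ(Y)$ is fully faithful. We have $\pi^*I \simeq I$ because $\pi^*D$ has support $E$, so $\pi^*$ restricts to a fully faithful functor $\cD(X) \to \cD(Y)$.

Essential surjectivity means that the counit $\pi^*\pi_* \to \id$ is an equivalence on $\cD(Y)$, which may be checked locally on $X$. We may thus assume that $X$ is affine with connected strata, and that $\pi$ is pulled back from a toric morphism.

If $H$ is a $\pi$-ample divisor, then so is $H - \pi^*\pi_*H$, and the latter is exceptional. We can therefore choose $H$ to be supported on $E$. For any $n_0$, the line bundles $\cO(nH)$ with $n \ge n_0$ generate $\rD(Y)$. It follows that $\cD(Y)$ is generated by the objects $I(\psi)$, where $\psi$ is a $\pi$-nef $\QQ$-divisor supported on $E$. It now suffices to show that the canonical map \begin{equation}\label{eq:colim}\colim_{u \in \Gamma_\QQ, \ \pi^*u \ll \psi} \cO(\pi^*u) \to I(\psi)\end{equation} is an equivalence in $\cQ(Y)$, since tensoring with $I$ then places $I(\psi)$ in the image of $\cD(X)$.

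Fix $y \in Y$, and let $J$ be the set of components of $E$ through $y$. Near $y$, the map \eqref{eq:colim} is pulled back from the category $\cR^\infty$ of the monoid $\NN^J$, where we may test it in each degree $w \in \QQ^J$. As in the proof of Proposition \ref{prop:idempotent}, its source in degree $w$ is the complex of chains on \[S := \{u \in \Gamma_\QQ \mid \pi^*u \ll \psi \text{ and } w + (\pi^*u)|_J \ge 0\}.\] If $S$ is non-empty, then $w + \psi|_J \gg 0$. Conversely, suppose that $w + \psi|_J \gg 0$. A nef toric divisor is generated by characters, so there is $u_0 \in \Gamma_\QQ$ such that $\pi^*u_0 \le \psi$, with equality on $J$. Then $u_0 - \epsilon D \in S$ for small $\epsilon > 0$, and $S$ is weakly contractible by Lemma \ref{lem:convex}. This proves that \eqref{eq:colim} is an equivalence.
\end{proof}

\subsection{Duality and the Serre functor}\label{subsec:serre} Let $\mathcal{E}$ be a dualizable category. The trace $\Tr \colon \End(\mathcal{E}) \to \rD(k)$ preserves colimits. Hence there is an endofunctor $S$ with \[\Hom(T, S) \simeq \Tr(T)^*\] naturally in $T \in \End(\mathcal{E})$. We call $S$ the \emph{Serre functor} of $\mathcal{E}$. Conjugation by an equivalence preserves traces, so equivalences commute with Serre functors.

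Write $R\Gamma := \Hom(\cO, -) \colon \cQ(X) \to \rD(k)$. The category $\cQ(X)$ is rigid, and is therefore self-dual with evaluation $R\Gamma \circ \mu^*$ and coevaluation $\mu_*\cO$, where $\mu^*$ now denotes its tensor product \cite[Chapter 1, Section 9]{GR17}. The projector $I \otimes -$ is its own transpose. Consequently, $\cD(X)$ is self-dual with the restricted pairing. Under $\End(\cD(X)) \simeq \cD(X) \otimes \cD(X)$, the trace is $R\Gamma \circ \mu^*$, and the functor $F \otimes -$ corresponds to $\mu_*F$.

\begin{proposition}\label{prop:serre} Let $d := \dim X$. The Serre functor of $\cD(X)$ is $\omega_X^{\log}[d] \otimes -$.
\end{proposition}

\begin{proof} Put $\Omega := I \otimes \omega_X^{\log}[d]$. The pushforward of $I$ to $X_r$ is $\cO(-D/r)$. The pushforward of $\Omega$ to $X_r$ is thus \[\omega_X(D - D/r)[d] = \omega_{X_r}[d].\] For $r = 1$, this gives a trace map $R\Gamma(\Omega) \to k$, and hence maps $\Hom(F, \Omega) \to R\Gamma(F)^*$ for $F \in \cQ(X)$. By Serre duality on $X_r$, these are equivalences when $F$ is compact, and therefore for all $F$. For $T \in \cD(X) \otimes \cD(X)$, we obtain \[\Hom(T, \mu_*\Omega) \simeq \Hom(\mu^*T, \Omega) \simeq \Tr(T)^*. \qedhere\]
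\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernels}] We have $\cQ(X) \otimes \cQ(Y) \simeq \cQ(X \times Y)$ by \eqref{eq:bfn}, and $I \boxtimes I$ corresponds to $I$. Together with self-duality, this gives the equivalence in (1). The embedding of $\rD(Z)$ comes from Lemma \ref{lem:iota} and Proposition \ref{prop:modification}. Part (2) is Proposition \ref{prop:serre}.

For (3), Theorem \ref{thm:general} and \eqref{eq:bfn} give \[\Ext^i(\id, L \otimes -) \cong \Ext^i_{X \times_{\mathcal{A}} X}(\Delta_*\cO, \Delta_*L).\] The diagonal $\Delta$ is a section of a smooth morphism of schemes, and its conormal bundle is $\Omega^1_X(\log D)$. In characteristic zero, this implies $\Delta^*\Delta_*\cO \simeq \bigoplus_a \Omega^a_X(\log D)[a]$ by \cite{AC12}; this is the log HKR theorem of \cite{HHL26}. The claim follows by adjunction.
\end{proof}

\begin{remark}\label{rem:trace} By Theorem \ref{thm:kernels}, the group $\Ext^{-i}(\id, S)$ is the log Hochschild homology $\bigoplus_{a - b = i} H^b(X, \Omega_X^a(\log D))$. The categorical trace of the identity is the dual of log Hochschild homology. The two differ in general: For $(\mathbb{P}^1, 0 + \infty)$, the groups above are non-zero exactly for $i = 0, 1$. As the Hochschild homology of a smooth and proper dg category is self-dual, no such category could replace $\cD(X, D)$ in Theorem \ref{thm:kernels}.
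\end{remark}

\section{Equivalences preserve the boundary}\label{sec:boundary} For the rest of the paper, we fix pairs $(X, D)$ and $(Y, E)$ and a $k$-linear equivalence $\Phi \colon \cD(X) \to \cD(Y)$. Our first task is to find intrinsic descriptions of the open part and the boundary.

\begin{lemma}\label{lem:compactobj} The compact objects of $\cD(X)$ are the perfect complexes on $X$ whose support is contained in $U$.
\end{lemma}

\begin{proof} Such a complex lies in $\cD(X)$ and is compact even in $\cQ(X)$. Conversely, the inclusion $\cD(X) \subset \cQ(X)$ has a colimit-preserving right adjoint. A compact object $F$ of $\cD(X)$ is therefore a perfect complex on some $X_r$. As $F \simeq \colim_\epsilon F(-\epsilon D)$, the map $F(-\epsilon D) \to F$ has a section for some $\epsilon > 0$. After enlarging $r$, the map and its section are defined on $X_r$. The map is zero on the fiber at each point of the boundary, so these fibers of $F$ vanish.
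\end{proof}

\subsection{Compact morphisms} A morphism $F \to F'$ is \emph{compact} if, for every map from $F'$ to a filtered colimit $\colim G_i$, the composite $F \to \colim G_i$ factors through some $G_i$ (cf.\ \cite{Efi24}). This notion is preserved by equivalences. Unlike compact objects, compact morphisms are plentiful along the boundary:

\begin{lemma}\label{lem:compactmor} The following hold in $\cD(X)$.
\begin{enumerate}
\item If $C \in \cQ(X)$ is compact and $\epsilon > 0$, then $I \otimes C(-\epsilon D) \to I \otimes C$ is compact.
\item If $f$ is a compact morphism, then $\rho_*f$ factors through a perfect complex on $X$.
\end{enumerate}
\end{lemma}

\begin{proof} The map in (1) factors in $\cQ(X)$ through the compact object $C(-\epsilon D)$, by means of $\cO(-\epsilon D) \to I$. This suffices, as colimits in $\cD(X)$ are computed in $\cQ(X)$.

For (2), write the target of $f$ as a filtered colimit of compact objects $C_i$ of $\cQ(X)$. It is then also the colimit of the objects $I \otimes C_i$ of $\cD(X)$. So $f$ factors through some $I \otimes C_i$, and hence through $C_i$. Finally, $\rho_*C_i$ is perfect.
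\end{proof}

\begin{proposition}\label{prop:boundary} The equivalence $\Phi$ restricts to an equivalence $\rD(U) \simeq \rD(V)$, and it commutes with the functors $j^*$.
\end{proposition}

\begin{proof} The subcategory $\rD(U)$ is the right orthogonal of $\ker(j^*)$. By symmetry, it is thus enough to show that $\Phi$ carries $\ker(j^*)$ into $\ker(j^*)$. This kernel is generated by the objects $F = I \otimes C$, where $C \in \cQ(X)$ is compact and vanishes on $U$. Fix such an $F$, and set \[G_n := j^*\Phi(F(-D/n)) \in \rD(V),\] so that $j^*\Phi(F) \simeq \colim_n G_n$.

Let $y \in V$ be a closed point. By Lemma \ref{lem:compactobj}, the object $\Phi^{-1}(k(y))$ lies in $\rD(U)$. Hence \[\Hom(G_n, k(y)) \simeq \Hom(F(-D/n), \Phi^{-1}(k(y))) \simeq 0.\] This says that $G_n \otimes k(y) \simeq 0$, and therefore $G_n \otimes \cO/\mathfrak{m}_y^l \simeq 0$ for all $l$.

By Lemma \ref{lem:compactmor}, each transition map factors as $G_n \to C_n \to G_{n + 1}$ with $C_n$ perfect on $V$. The composite $C_n \to C_{n + 1}$ factors through $G_{n + 1}$, so it vanishes after tensoring with $\cO/\mathfrak{m}_y^l$. On the other hand, the Artin--Rees lemma and Krull's intersection theorem show that \[\mathcal{H}^i(C_{n + 1})_y \to \lim_l \mathcal{H}^i(C_{n + 1} \otimes \cO/\mathfrak{m}_y^l)\] is injective. So $C_n \to C_{n + 1}$ is zero on cohomology at every closed point. It follows that $G_n \to G_{n + 2}$ is zero on cohomology sheaves, and $\colim_n G_n \simeq 0$.
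\end{proof}

\begin{lemma}\label{lem:omega} We have $\dim X = \dim Y$, and there is an equivalence of functors \[\Phi \circ (\omega_X^{\log} \otimes -) \simeq (\omega_Y^{\log} \otimes -) \circ \Phi.\]
\end{lemma}

\begin{proof} Let $x \in U$ be a closed point. By Lemma \ref{lem:compactobj}, the object $G := \Phi(k(x))$ is a non-zero perfect complex. Since $\Phi$ commutes with Serre functors, Proposition \ref{prop:serre} gives $\omega_Y^{\log} \otimes G[\dim Y] \simeq G[\dim X]$. Comparing top cohomological degrees, we find that the dimensions agree. We may then cancel the shifts from the two Serre functors.
\end{proof}

\section{Reconstruction}\label{sec:reconstruction} We prove Theorem \ref{thm:main}(3) in two steps. The positivity hypothesis is used only in the first, which produces a birational map. The second compares the two pairs along curves.

\begin{proposition}\label{prop:generic} Assume the hypothesis of Theorem \ref{thm:main}(3). After composing $\Phi$ with a shift, there are non-empty affine opens $U_0 \subset U$ and $V_0 \subset V$ and an identification $U_0 = V_0$ with the following properties.
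\begin{enumerate}
\item $\Phi$ restricts to $\rD(U_0) \simeq \rD(V_0)$ and commutes with restriction to these opens.
\item There are $\cO(U_0)$-linear isomorphisms $H^i(U_0, F) \cong H^i(V_0, \Phi F)$, natural in $F \in \rD(U_0)$.
\item The line bundle $\omega_X^{\log}|_{U_0}$ has a generator $\sigma$, and $\omega_Y^{\log}|_{V_0}$ has a generator $\sigma'$, such that under (2) the equivalence of Lemma \ref{lem:omega} is $\sigma \otimes f \mapsto \sigma' \otimes f$.
\end{enumerate}
If $U$ is affine, then the identification extends to a morphism $V \to U$.
\end{proposition}

\begin{proof} We first find $m \in \ZZ$ and $s \in H^0(U, \omega_U^{\otimes m})$ whose non-vanishing locus $U_s$ is non-empty and affine. If $U$ is affine, take $m = 0$ and $s = 1$. If $aK_X + bD$ is big, then a positive multiple of it is linearly equivalent to $H + H'$, with $H$ effective and ample and $H'$ effective. The corresponding section has $U_s = X \setminus (H \cup H' \cup D)$, which is affine.

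By \eqref{eq:bfn}, natural transformations $\id \to \omega_U^{\otimes m} \otimes -$ on $\rD(U)$ correspond up to homotopy to sections of $\omega_U^{\otimes m}$. By Proposition \ref{prop:boundary} and Lemma \ref{lem:omega}, the equivalence $\Phi$ therefore transports $s$ to a section $s'$ of $\omega_V^{\otimes m}$. The category $\rD(U_s)$ is the full subcategory of $\rD(U)$ on which $s$ acts invertibly, and restriction is left adjoint to its inclusion. We obtain $\rD(U_s) \simeq \rD(V_{s'})$, compatibly with restriction.

Taking endomorphisms of the identity functors gives $\cO(U_s) \cong \cO(V_{s'})$. This defines a dominant morphism $\pi \colon V_{s'} \to U_s$ whose underived pushforward of $\cO$ is $\cO$. For affine $U$, it is the asserted morphism $V \to U$. As $\dim X = \dim Y$, the map $\pi$ is finite over a non-empty principal open $U_0$. It is then an isomorphism over $U_0$. Put $V_0 := \pi^{-1}(U_0)$. Inverting the defining function on both sides gives (1). The resulting equivalence is $\cO(U_0)$-linear on morphism groups, and we remain free to invert further functions.

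The perfect complex $T := \Phi(\cO_{U_0})$ satisfies $\Ext^*(T, T) \cong \cO(U_0)$ as a module. Its generic fiber thus has total dimension one. After shrinking $U_0$ and shifting $\Phi$, we have $T \simeq \cO_{V_0}$, which gives (2).

Shrink $U_0$ once more so that $\sigma$ exists. Lemma \ref{lem:omega} and (2) provide isomorphisms $\omega_X^{\log} \otimes H^i(F) \cong \omega_Y^{\log} \otimes H^i(F)$ that are natural in $F$. Let $\sigma'$ be the image of $\sigma$ for $F = \cO_{U_0}$. Every class in $H^i(F)$ comes from a map $\cO_{U_0}[-i] \to F$, so (3) follows by naturality.
\end{proof}

\subsection{Divisors on test curves}\label{subsec:curves} Keep the notation of Proposition \ref{prop:generic}. Resolve the closure of the graph of $U_0 = V_0$ to obtain a smooth projective variety $W$ with birational maps $p \colon W \to X$ and $q \colon W \to Y$. We may arrange that both are isomorphisms over $U_0$, and that $W \setminus U_0$ is a simple normal crossings divisor.

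Let $C \subset W$ be a smooth connected projective curve meeting $U_0$, and let $K$ be its function field. For a divisor $Z$ on $C$, regard $\cO_C(Z)$ as a subsheaf of the constant sheaf $K$, and set \[F_Z := \iota(p_*\cO_C(Z)) \in \cD(X), \quad \mathcal{H}_Z := \mathcal{H}^0(\rho_*\Phi F_Z).\] The sheaf $\mathcal{H}_Z$ is quasi-coherent on $Y$. By Proposition \ref{prop:generic}(2), its restriction to $V_0$ is identified with that of $\cO_C(Z)$. This gives a map of sheaves on $C$ from the underived pullback of $\mathcal{H}_Z$ along $q|_C$ to $K$.

\begin{lemma}\label{lem:lattice} The image of this map is $\cO_C(\lambda(Z))$ for a divisor $\lambda(Z)$ on $C$.
\end{lemma}

\begin{proof} The image is a non-zero quasi-coherent subsheaf of $K$, so we need only show that it is coherent. Put $Z' := Z + p^*D|_C$. The map $F_Z \to F_{Z'}$ is compact by Lemma \ref{lem:compactmor}(1), and so is its image under $\Phi$. By Lemma \ref{lem:compactmor}(2), the map $\mathcal{H}_Z \to \mathcal{H}_{Z'}$ factors through a coherent sheaf. It is compatible with the maps to $K$. Hence the image in question is contained in a coherent subsheaf of $K$.
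\end{proof}

\begin{proposition}\label{prop:curve} We have $\lambda(Z) = Z + \lambda(0)$ for all $Z$. Moreover:
\begin{enumerate}
\item If $c \in C$ and $p(c) \in U$, then $q(c) \in V$.
\item We have $\dv(p^*\sigma)|_C = \dv(q^*\sigma')|_C$, where $\sigma$ and $\sigma'$ are regarded as rational sections of $\omega_X^{\log}$ and $\omega_Y^{\log}$.
\end{enumerate}
\end{proposition}

\begin{proof} Let $c \in C \cap U_0$. The cone of $F_Z \to F_{Z + c}$ is the skyscraper $k(c)$. By Proposition \ref{prop:generic}, its image under $\Phi$ is again $k(c)$. So $\mathcal{H}_Z \to \mathcal{H}_{Z + c}$ is an isomorphism away from $c$. Since $\lambda(Z)$ and $Z$ always agree on $C \cap U_0$, we get \[\lambda(Z + c) = \lambda(Z) + c.\] Next, let $f \in K^\times$. Multiplication by $f$ is an equivalence $F_{Z + \dv f} \to F_Z$. By the naturality in Proposition \ref{prop:generic}(2), its image under $\Phi$ induces multiplication by $f$ on $K$. Hence \[\lambda(Z + \dv f) = \lambda(Z) + \dv f.\] Every divisor on $C$ is linearly equivalent to one supported on $C \cap U_0$. The two formulas therefore prove the first assertion.

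For (1), note that the cone of $F_0 \to F_c$ is the compact object $k(p(c))$. By Lemma \ref{lem:compactobj}, its image under $\Phi$ is a perfect complex supported in $V$. So $\mathcal{H}_0 \to \mathcal{H}_c$ is an isomorphism near $E$. The divisor $\lambda(c) - \lambda(0) = c$ is thus disjoint from $q^{-1}(E)$.

For (2), put $Z_X := \dv(p^*\sigma)|_C$ and $Z_Y := \dv(q^*\sigma')|_C$. The section $\sigma$ identifies $\omega_X^{\log} \otimes F_0$ with $F_{Z_X}$. Lemma \ref{lem:omega} then gives $\mathcal{H}_{Z_X} \cong \omega_Y^{\log} \otimes \mathcal{H}_0$. By Proposition \ref{prop:generic}(3), this is compatible with the maps to $K$ when $\omega_Y^{\log}$ is generically trivialized by $\sigma'$. It follows that $\lambda(Z_X) = \lambda(0) + Z_Y$, whence $Z_X = Z_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] Part (1) is Proposition \ref{prop:boundary} and Lemma \ref{lem:omega}.

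Conjugation by $\Phi$ is a monoidal equivalence $\End(\cD(X)) \simeq \End(\cD(Y))$, and it carries $\omega_X^{\log}$ to $\omega_Y^{\log}$. It therefore identifies the groups $\Ext^i(\id, (\omega^{\log})^{\otimes m})$ of the two pairs, compatibly with products. We compute these with Theorem \ref{thm:kernels}(3). For $i = 0$, we obtain the graded rings of part (2). For $m = 1$, we obtain the remaining groups, since $\wedge^a T_X(-\log D) \otimes \omega_X^{\log} \cong \Omega_X^{\dim X - a}(\log D)$.

For (3), we may assume that $\dim X > 0$. Take $W$ as in Section \ref{subsec:curves}. By Bertini's theorem, we can choose $C$ to meet every component of $W \setminus U_0$, transversally and away from their pairwise intersections. A divisor supported on $W \setminus U_0$ is then determined by its restriction to $C$. Proposition \ref{prop:curve}(1), applied to $\Phi$ and to $\Phi^{-1}$, shows that $p^{-1}(D)$ and $q^{-1}(E)$ have the same support $B$. Proposition \ref{prop:curve}(2) shows that $\dv(p^*\sigma) = \dv(q^*\sigma')$. Thus $p^*\omega_X^{\log} \cong q^*\omega_Y^{\log}$.
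\end{proof}

\subsection{Consequences of log K-equivalence} Let $p \colon (W, B) \to (X, D)$ be a birational morphism of pairs with $p^{-1}(D) = B$. We write $R_p$ for the vanishing divisor of the log Jacobian $p^*\omega_X^{\log} \to \omega_W^{\log}$. It is effective and $p$-exceptional, and it is zero if and only if $p$ is a log modification.

\begin{lemma}\label{lem:crepant} If $p$ and $q$ define a log K-equivalence, then $R_p = R_q$.
\end{lemma}

\begin{proof} The two divisors are effective and linearly equivalent. As $R_p$ is exceptional, we have $H^0(W, \cO(R_p)) = k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}] The ``if'' statements follow from Proposition \ref{prop:modification}. For the other assertions, let $p$ and $q$ be the log K-equivalence constructed in the proof of Theorem \ref{thm:main}.

(1) The line bundle $p^*\omega_X^{\log} \cong q^*\omega_Y^{\log}$ has degree zero on every curve contracted by $q$. By ampleness, these curves are contracted by $p$. Hence $p = \pi \circ q$ for a birational morphism $\pi \colon Y \to X$, and $\pi^{-1}(D) = E$. We have $R_p = R_q + q^*R_\pi$, so $R_\pi = 0$ by Lemma \ref{lem:crepant}. Thus $\pi$ is a log modification.

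(2) Proposition \ref{prop:generic} gives a morphism $\pi \colon V \to U$ such that $p = \pi \circ q$ on $W \setminus B$. It is proper, since $W \setminus B$ is proper over $U$ and surjects onto $V$. Restricting the equality $R_p = R_q$ to $W \setminus B$ shows that the Jacobian of $\pi$ vanishes nowhere. Being proper, \'etale, and birational, $\pi$ is an isomorphism. The equality $R_p = R_q$ says that the two compactifications are crepant.

(3) Factor $p$ as $W \xrightarrow{p'} X' \to X$, where $X' \to X$ is a sequence of blow-ups at nodes of the boundary that is as long as possible. Then $R_{p'} = R_p$. By maximality, no exceptional curve of $p'$ lies over a node. The blow-up of a point other than a node has a log Jacobian that vanishes along its exceptional curve. It follows that the support of $R_p$ is exactly the exceptional locus of $p'$. Factor $q$ through $q' \colon W \to Y'$ in the same way. By Lemma \ref{lem:crepant}, the maps $p'$ and $q'$ contract the same curves. Hence $X' \cong Y'$, and this isomorphism matches the boundaries because both are the image of $B$.
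\end{proof}

\begin{remark} In dimension three, log K-equivalence cannot be strengthened to the existence of a common log modification. Let $X \to Z \leftarrow Y$ be a standard flop of a curve contained in $U$. The Bondal--Orlov equivalence $\rD(X) \simeq \rD(Y)$ \cite{BO95} is linear over $\rD(Z)$, and the boundary is pulled back from $Z$. The equivalence is therefore $\cR$-linear and induces $\cD(X) \simeq \cD(Y)$. It is natural to ask whether log K-equivalent pairs always have equivalent log derived categories. For empty boundary, this is the conjecture of Bondal--Orlov and Kawamata.
\end{remark}

\end{document}
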